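\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[The maximal estimate for $\Lambda(p)$ Cantor measures]
{A short proof of the maximal estimate for $\Lambda(p)$ Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $2\leq p<\infty$ and $\delta>0$, we give a short proof of {\L}aba's theorem that the maximal
operator of a $\Lambda(p)$ Cantor measure with a large enough base maps $L^p_\delta(\RR)$ to
$L^p(\RR)$. The proof is an induction on the digits, using an exact identity for the averages
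and an elementary inequality in one variable. The dilations have to be bounded above: an example
shows that the estimate can fail for the supremum over all $t>0$, for which it was originally stated.
After convolution with a Salem measure of small dimension, however, even that supremum is
bounded on $L^p(\RR)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cantor set construction}\label{sec-construct}

Fix integers $N>N_0\geq 2$ and a non-empty family $\Sigma$ of $N_0$-element subsets of
$[N]:=\{0,1,\dots,N-1\}$. Cut $[1,2]$ into $N$ closed intervals of equal length, number them
$0,\dots,N-1$ from the left, and keep those whose numbers belong to some \emph{digit set}
$S\in\Sigma$. Repeat this inside every surviving interval, choosing the digit set afresh each time.
After $j$ steps there remain $N_0^j$ intervals of length $N^{-j}$. Let $E_j$ be their union, let
$E_\infty=\bigcap_j E_j$, and let $\mu$ be the probability measure that gives mass $N_0^{-j}$ to each
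interval of step $j$. The Hausdorff and Minkowski dimensions of $E_\infty$ equal
$\alpha:=\log N_0/\log N$. If the same digit set is used throughout, then $\mu$ is self-similar.

\subsection{$\Lambda(p)$ sets}

Our digit sets will satisfy
\begin{equation}\label{lambda-p}
\Big\|\sum_{s\in S} a_s e^{2\pi i sv}\Big\|_{L^{p}([0,1],dv)}
\leq C(p) \Big(\sum_{s\in S}|a_s|^2\Big)^{1/2}
\end{equation}
for all complex $a_s$, as well as
\begin{equation}\label{size}
c_0N^{2/p}\leq |S|\leq c_1N^{2/p}.
\end{equation}
Property \eqref{lambda-p} passes to subsets and translates, and for $p=2$ every set of integers has it.
For larger $p$, examples come from the following result.

\begin{theorem}[Bourgain \cite{B-lambda}]\label{thm-bourgain}
For each $p>2$ there are positive constants $c_0$, $c_1$, $C(p)$ such that, for all large $N$,
some $S\subset[N]$ satisfies \eqref{lambda-p} and \eqref{size}.
\end{theorem}

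\begin{definition}
Fix $p\in[2,\infty)$ and positive constants $c_0,c_1,C(p)$, independent of $N$. The measure $\mu$
above is a \emph{$\Lambda(p)$ Cantor measure} if \eqref{lambda-p} and \eqref{size} hold for every
$S\in\Sigma$.
\end{definition}

This is the definition in \cite{Laba}, less the requirement $N-1\notin S$, which we do not need.

\subsection{Main result}

For a probability measure $\nu$ on $\RR$, a Schwartz function $f\in\cals$, and $0<T\leq\infty$, put
$$
\cala^\nu_tf(x)=\int f(x-ty)\,d\nu(y),\qquad
\calm^\nu_Tf(x)=\sup_{0<t<T}\int |f(x-ty)|\,d\nu(y).
$$
We drop the superscript when $\nu=\mu$. The Sobolev norm is
$\|f\|_{L^p_\delta}=\|(1-\Delta)^{\delta/2}f\|_p$.

\begin{theorem}\label{thm-main}
Let $2\leq p<\infty$, $\alpha'>2/p$ and $\delta>0$. If $N$ is large enough in terms of these
parameters and $c_0,c_1,C(p)$, then every $\Lambda(p)$ Cantor measure $\mu$ has the following properties:

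(i) its support $E_\infty$ has Hausdorff dimension $\alpha<\alpha'$;

(ii) for all $1\leq T<\infty$ and $f\in\cals$,
\begin{equation}\label{main-est}
\|\calm_Tf\|_p\leq C_{N,\delta}\,T^\delta\,\|f\|_{L^p_\delta}.
\end{equation}
\end{theorem}

This is {\L}aba's theorem \cite[Theorem 2]{Laba}, with two changes of wording that bring it into
line with the proof given there. (We refer to the arXiv version of \cite{Laba} throughout.)
First, $N$ may depend on $\delta$. The original statement does not list this dependence, but
$N$ is chosen after $\delta$ in \cite[Section 5.1]{Laba}, and we do not remove it.
Second, the original statement concerns $\calm_\infty$. The argument there treats $T=1$ and then
appeals to scaling \cite[Lemma 1]{Laba}, which does not preserve the inhomogeneous Sobolev norm.
As we explain next, that step cannot be repaired.

\subsection{Unbounded dilations}

\begin{theorem}\label{thm-global}
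Let $2\leq p<\infty$.

(i) For suitable fixed $c_0,c_1,C(p)$ and every large $N$ divisible by $4$, there is a $\Lambda(p)$
Cantor measure, with digit sets in $[N-1]$, such that $\calm_\infty$ is unbounded from
$L^p_\delta$ to $L^p$ for every $\delta\geq0$.

(ii) For every $\alpha'>2/p$ there is a probability measure $\nu$ on $[1,3]$, whose support has
Hausdorff dimension less than $\alpha'$, such that
$$
\|\calm_\infty^\nu f\|_p\leq C\|f\|_p,\qquad f\in\cals.
$$
\end{theorem}

Thus the assertion about $\calm_\infty$ for \emph{every} $\Lambda(p)$ Cantor measure is false,
while the existence assertion in the abstract of \cite{Laba} holds with $T=\infty$, and even
with $\delta=0$. The measure in (ii) is the convolution of a $\Lambda(p)$ Cantor measure with a
Salem measure. We do not decide whether $\calm_\infty$ is bounded for self-similar $\mu$.
Theorem \ref{thm-global} plays no part in the proof of Theorem \ref{thm-main}.

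\subsection{Literature overview}

The subject goes back to the spherical maximal theorems of Stein \cite{Stein-max} and
Bourgain \cite{B-circle}. Rubio de Francia \cite{RdF} replaced curvature by Fourier decay of order
greater than $1/2$, a condition that no singular measure on the line can meet.
The first $L^p$ bounds for Cantor measures on $\RR$ are due to {\L}aba and Pramanik \cite{LP},
whose random construction works in dimensions above $2/3$. Shmerkin and Suomala \cite{SS} reached
all dimensions above $1/2$, with Ahlfors regular measures and with exponents that are in some cases
sharp up to the endpoint. We know of no earlier $L^p$ bound in dimensions at most $1/2$, a range that
Theorem \ref{thm-global}(ii) covers. For self-similar measures on $[0,1]$ having $0$ as a digit,
Brokering Pinilla, Iosevich and Krause \cite{BIK} recently proved differentiation along the
sequence $t=N^{-k}$.

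The only previous proof of Theorem \ref{thm-main} that we know is the one in \cite{Laba}. It rests on
a multiscale decoupling inequality for a bush of lines in the plane, derived from the
one-dimensional decoupling of {\L}aba and Wang \cite{LW}. The link between $\Lambda(p)$ constants
and decoupling on the line is studied further, for even $p$, in \cite{CDGJLM}.

\subsection{Outline of proof}

A Littlewood--Paley decomposition reduces the theorem to functions $f$ with frequencies in
$[1,1+1/N]$, and to dilations $|t|\leq N^j$. Split the average of $f$ according to the first digit $s$.
After rescaling, each of the $N_0$ pieces is an average of the \emph{same} $f$ against another Cantor
measure, with $|t|\leq N^{j-1}$, evaluated at $x+st$. As a function of $t$, this piece has frequency
$s+O(1)$, so that \eqref{lambda-p} gains a factor $N_0^{-1/2}$. The shift by $st$ disappears on
integrating in $x$, and the rescaling costs $N^{1/p}$. By \eqref{size}, the net loss is a constant
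per digit.

Two main ideas are taken from \cite{Laba}: localizing to a band of relative width $1/N$, and applying
\eqref{lambda-p} once per digit, as in \cite{LW}. Deducing a maximal bound from a space-time
bound is the method of \cite{MSS}. The simplification is to run the induction on the averages
themselves, with a band-limited cutoff in $t$ that makes both the recursion and the Fourier supports
exact. This removes the reduction to a single scale of dilations, the kernel and tail estimates, and the
planar decoupling with its local weights, coverings and rotated coordinates.

\section{Initial reductions}

\subsection{Notation}

We use $\widehat f(\xi)=\int e^{-2\pi i x\xi}f(x)\,dx$ and call $\supp\widehat f$ the
\emph{spectrum} of $f$. The Hardy--Littlewood maximal operator is denoted by $M$.
Constants implied by $\lesssim$ may depend on all fixed parameters, including $N$, but not on $f$ or
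on $x,t,j,k,R,T$. The one constant that gets iterated will be written out.

\subsection{Reduction to a narrow band}

Let $I=[1,1+1/N]$ and $q=(1+1/N)^{1/2}$. Choose $\chi\in\cals$ so that $\widehat\chi$ is real, even,
supported in $[-q,q]$, and equal to $1$ on $[-1,1]$. Define $\psi\in\cals$ by
$$
\widehat\psi(\xi)=\big(\widehat\chi(\xi/q)-\widehat\chi(\xi)\big)\one_{\xi>0}.
$$
Then $\psi$ has spectrum in $I$. For $k\in\ZZ$ put $\chi_k=q^k\chi(q^k\cdot)$ and
$\psi_k=q^k\psi(q^k\cdot)$, so that $\chi_{k+1}-\chi_k=2\operatorname{Re}\psi_k$.

Given $f\in\cals$, let $g=|f|$ and $g_k=\psi_k*g\in\cals$. For every $n\in\ZZ$ we have
$g=\chi_n*g+2\sum_{k\geq n}\operatorname{Re}g_k$, with uniform convergence. Given $0<T<\infty$,
take the least $n$ with $q^nT\geq1$. If $0<t\leq T$ and $0\leq y\leq3$, then $q^nty\leq 6$, and so
$|\chi_n(x-ty)|\lesssim q^n(1+q^n|x|)^{-2}$. Hence, for any probability measure $\nu$ on $[0,3]$,
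\begin{equation}\label{pointwise}
\cala^\nu_tg\lesssim Mg+\sum_{k:\,q^kT\geq1}|\cala^\nu_tg_k|,\qquad 0<t\leq T.
\end{equation}
Each term of the sum rescales to the band $I$:
\begin{equation}\label{rescale}
\cala_t^\nu g_k(x)=(\cala^\nu_{q^kt}u_k)(q^kx),
\quad\text{where }u_k=g_k(q^{-k}\cdot)\text{ has spectrum in }I.
\end{equation}

\begin{lemma}\label{lemma-reduce}
Let $0<\epsilon<\delta<1$. Suppose that
\begin{equation}\label{band-max}
\Big\|\sup_{|t|\leq R}|\cala_tf|\Big\|_p\lesssim R^\epsilon\|f\|_p
\end{equation}
for all $R\geq1$ and all $f\in\cals$ with spectrum in $I$. Then \eqref{main-est} holds.
\end{lemma}

\begin{proof}
Every $f\in\cals$ satisfies the standard estimate
$\|f(\cdot-h)-f\|_p\lesssim|h|^\delta\|f\|_{L^p_\delta}$ (see \cite[Chapter V]{Stein-book}).
Replacing $f$ by $g=|f|$ can only decrease the left side. Since $\int\psi=0$, it follows that
$$
\|g_k\|_p\leq\int|\psi(h)|\,\|g(\cdot-q^{-k}h)-g\|_p\,dh\lesssim q^{-k\delta}\|f\|_{L^p_\delta}.
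$$
Now \eqref{pointwise}, \eqref{rescale}, and \eqref{band-max} with $R=q^kT$ give, for $T\geq 1$,
\[
\|\calm_Tf\|_p\lesssim\|f\|_p+\sum_{k:\,q^kT\geq1}(q^kT)^\epsilon q^{-k\delta}\|f\|_{L^p_\delta}
\lesssim T^\delta\|f\|_{L^p_\delta}.\qedhere
\]
\end{proof}

\section{The estimate on a narrow band}

\subsection{Decoupling in one variable}

Fix $\phi\in\cals$ with $\widehat\phi=1$ on $[-4,4]$, and let
$C_\phi=\sup_v\sum_{n\in\ZZ}|\phi(v+n)|$. This is an absolute constant, and $\|\phi\|_1\leq C_\phi$.
The next lemma is a square function form of \cite[Lemma 5]{LW}. We prove it by the periodization
argument familiar from Littlewood--Paley theory for intervals of equal length (cf.\ \cite{Cordoba}),
with \eqref{lambda-p} in place of Parseval's identity.

\begin{lemma}\label{lemma-square}
Let $S\subset[N]$ satisfy \eqref{lambda-p}. If $h_s\in\cals$ has spectrum in $[s-4,s+4]$ for each
$s\in S$, then
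$$
\Big\|\sum_{s\in S}h_s\Big\|_p\leq C_\phi C(p)\Big\|\Big(\sum_{s\in S}|h_s|^2\Big)^{1/2}\Big\|_p.
$$
\end{lemma}

\begin{proof}
The condition on the spectrum gives $h_s(t)=\int\phi(v)e^{2\pi i sv}h_s(t-v)\,dv$. Sum over $s$,
apply H\"older's inequality with respect to $|\phi(v)|\,dv$, integrate in $t$, and set $u=t-v$.
The result is
$$
\Big\|\sum_sh_s\Big\|_p^p\leq
C_\phi^{p-1}\iint|\phi(v)|\,\Big|\sum_sh_s(u)e^{2\pi i sv}\Big|^p\,dv\,du.
$$
The last sum is $1$-periodic in $v$. By \eqref{lambda-p}, the inner integral is therefore at most
\[
C_\phi\int_0^1\Big|\sum_sh_s(u)e^{2\pi i sv}\Big|^p\,dv
\leq C_\phi C(p)^p\Big(\sum_s|h_s(u)|^2\Big)^{p/2}.\qedhere
\]
\end{proof}

\subsection{The inductive argument}

Put $B=C_\phi C(p)c_0^{-1/2}$, and note that $B$ does not depend on $N$.

\begin{proposition}\label{prop-band}
Let $\epsilon>0$, and let $\mu$ be a $\Lambda(p)$ Cantor measure with $N^\epsilon\geq B$.
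If $f\in\cals$ has spectrum in $I$ and $R\geq1$, then
$$
\|\cala_tf(x)\|_{L^p(\RR\times[-R,R],\,dx\,dt)}+\Big\|\sup_{|t|\leq R}|\cala_tf|\Big\|_p
\lesssim R^\epsilon\|f\|_p.
$$
\end{proposition}

\begin{proof}
Let $\calc$ consist of all measures produced by the construction of Section \ref{sec-construct},
with the given $N$ and $\Sigma$, starting from $[0,1]$ in place of $[1,2]$.
Fix $\rho\in\cals$ with spectrum in $[-1,1]$ and with $|\rho|\geq1$ on $[-1,1]$.
For $\nu\in\calc$ and $j\geq0$, define
$$
F_j^\nu(x,t)=\rho(N^{-j}t)\int f(x+ty)\,d\nu(y),\qquad
K_j=\sup_{\nu\in\calc}\|F^\nu_j\|_{L^p(\RR^2)}.
$$
Minkowski's inequality gives $K_0\leq\|\rho\|_p\|f\|_p$. We claim that $K_{j+1}\leq BK_j$.

Let $S$ be the first digit set of $\nu\in\calc$. By construction there are measures $\nu_s\in\calc$
such that $\nu$ is the average over $s\in S$ of the images of $\nu_s$ under $y\mapsto(s+y)/N$. Thus
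\begin{equation}\label{recursion}
F^\nu_{j+1}(x,Nt)=\frac1{N_0}\sum_{s\in S}F^{\nu_s}_j(x+st,t).
\end{equation}
Next, for any $\nu'\in\calc$ and $s\in[N]$, Fourier inversion gives
$$
F^{\nu'}_j(x+st,t)=\rho(N^{-j}t)\iint \widehat f(\xi)e^{2\pi i x\xi}e^{2\pi i t\xi(s+y)}\,d\xi\,d\nu'(y).
$$
Here $\xi\in I$ and $y\in[0,1]$, so that $s\leq\xi(s+y)\leq(1+1/N)(s+1)\leq s+2$. Consequently,
for every fixed $x$,
\begin{equation}\label{spectrum}
t\mapsto F^{\nu'}_j(x+st,t)\ \text{ is a Schwartz function with spectrum in }[s-1,s+3].
\end{equation}
We may therefore apply Lemma \ref{lemma-square} to \eqref{recursion} in the variable $t$.
Taking $L^p$ norms in $x$ and using the triangle inequality in $L^{p/2}(\RR^2)$, we get
$$
N^{-1/p}\|F^\nu_{j+1}\|_{L^p(\RR^2)}
\leq\frac{C_\phi C(p)}{N_0}\Big(\sum_{s\in S}\|F_j^{\nu_s}(x+st,t)\|^2_{L^p(dx\,dt)}\Big)^{1/2}
\leq \frac{C_\phi C(p)}{N_0^{1/2}}K_j,
$$
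because the shear $(x,t)\mapsto(x+st,t)$ preserves Lebesgue measure. Since $N_0\geq c_0N^{2/p}$,
the claim follows, and hence $K_j\lesssim N^{j\epsilon}\|f\|_p$.

Finally, choose $j$ with $R\leq N^j<NR$, let $\nu\in\calc$ be the translate of $\mu$ by $-1$, and set
$$
G(x,t)=F_j^\nu(x+t,t)=\rho(N^{-j}t)\cala_{-t}f(x).
$$
Then $\|G\|_{L^p(\RR^2)}\leq K_j\lesssim R^\epsilon\|f\|_p$, and $|\cala_{-t}f(x)|\leq|G(x,t)|$ for
$|t|\leq R$. This bounds the first term in the proposition. By \eqref{spectrum} with $s=1$, we have
$G(x,\cdot)=\phi*G(x,\cdot)$, so that $\sup_t|G(x,t)|\leq\|\phi\|_{p/(p-1)}\|G(x,\cdot)\|_p$.
Taking $L^p$ norms in $x$ bounds the second term.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-global}}

\subsection{Proof of Theorem \ref{thm-main}}

By \eqref{size} we have $\alpha\leq 2/p+\log c_1/\log N$, which gives (i) for large $N$.
In (ii) we may assume $\delta<1$, since both $T^\delta$ and $\|f\|_{L^p_\delta}$ are nondecreasing in
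$\delta$. If $N\geq B^{2/\delta}$, then Proposition \ref{prop-band} gives \eqref{band-max} with
$\epsilon=\delta/2$, and Lemma \ref{lemma-reduce} yields \eqref{main-est}. \qed

\subsection{Proof of Theorem \ref{thm-global}(i)}

It is enough to rule out an $L^p$ bound. Indeed, let $f_\lambda=\lambda^{1/p}f(\lambda\,\cdot)$, and
let $m\geq\delta/2$ be an integer. Then $\|\calm_\infty f_\lambda\|_p=\|\calm_\infty f\|_p$, whereas
$$
\|f_\lambda\|_{L^p_\delta}\leq\|(1-\lambda^2\Delta)^mf\|_p\to\|f\|_p\quad\text{as }\lambda\to0.
$$
The following example was suggested by Bourgain's entropy criterion \cite{B-entropy}, but it can be
checked directly.

Take $S\subset[N/4]$ satisfying \eqref{lambda-p} and \eqref{size} with constants independent of $N$.
For $p>2$ such a set comes from Theorem \ref{thm-bourgain} applied to $N/4$, and for $p=2$ we take
$S=[N/4]$. Let $\omega_0,\omega_1,\dots$ be a sequence of zeros and ones in which every finite binary
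word occurs as a block. At step $k+1$ of the construction, use the digit set $S+\omega_kN/2$ in all
intervals. This produces a $\Lambda(p)$ Cantor measure for which
\begin{equation}\label{digits}
N^kE_\infty\subset\tfrac12\omega_k+[0,\tfrac14]+\ZZ,\qquad k\geq0.
\end{equation}
Given $d\geq1$, let
$$
X=\{x\in\RR:\ N^lx\in[-\tfrac14,\tfrac12)+\ZZ\ \text{ for }0\leq l<d\}.
$$
This set is $1$-periodic. It is defined by excluding a quarter of the values of each of the first $d$
digits of the fractional part of $x$ in base $N$, so $X\cap[0,1]$ is a finite union of intervals of
total length $(3/4)^d$.

Choose $n$ so that every word of length $d$ equals $(\omega_i,\dots,\omega_{i+d-1})$ for some $i\leq n$.
Then for each $x\in\RR$ there is an $i\leq n$ such that
$$
N^lx\in\tfrac12\omega_{i+l}+[0,\tfrac12)+\ZZ\qquad\text{for }0\leq l<d.
$$
Subtracting \eqref{digits} with $k=i+l$ shows that $x-N^iE_\infty\subset X$.
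Let $L=2N^n$, and take $f\in C_c^\infty(\RR)$ with $f\geq1$ on $X\cap[-L,L]$ and
$\|f\|_p^p\leq3L(3/4)^d$. Then $\calm_\infty f\geq1$ on $[0,L]$, and hence
$\|\calm_\infty f\|_p^p\geq\frac13(4/3)^d\|f\|_p^p$. As $d$ is arbitrary, there is no $L^p$ bound. \qed

\subsection{Proof of Theorem \ref{thm-global}(ii)}

A little Fourier decay will absorb the loss $R^\epsilon$ in Proposition \ref{prop-band}. Decay is put to a
similar use, by a different argument, for the restriction estimate in \cite{LW}.

Fix $0<\gamma<\min(1,\alpha'-2/p)$ and $0<\beta<\gamma/2$. By Salem's theorem \cite{Salem}
(see also \cite[Theorem 2]{LW}), there is a probability measure $\sigma$ on a compact subset of $[0,1]$
of Hausdorff dimension $\gamma$, with $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-\beta}$.
Let $\epsilon=\beta/(2p)$. Take a $\Lambda(p)$ Cantor measure $\mu$ with $N$ so large that
$N^\epsilon\geq B$ and $\alpha+\gamma<\alpha'$, and put $\nu=\mu*\sigma$. The support of $\nu$ is a
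Lipschitz image of $E_\infty\times\supp\sigma$. Since $E_\infty$ has Minkowski dimension $\alpha$, this
product has Hausdorff dimension at most $\alpha+\gamma$ (see \cite[Theorem 8.10]{Mattila}).

Suppose first that $f\in\cals$ has spectrum in $I$. Fix $\theta\in\cals$ with spectrum in $[1/2,3]$ and
$\widehat\theta=1$ on $I$. The operator $u\mapsto\cala^\sigma_t(\theta*u)$ has norm
$\lesssim(1+|t|)^{-\beta}$ on $L^2$ and norm $\lesssim1$ on $L^\infty$. By interpolation, its norm on
$L^p$ is $\lesssim(1+|t|)^{-2\beta/p}$. With $u=\cala^\mu_tf$ this says that
$$
\|\cala_t^\nu f\|_p\lesssim(1+|t|)^{-4\epsilon}\|\cala^\mu_tf\|_p,\qquad t\in\RR.
$$
Let $H(x,t)=(1+|t|)^\epsilon|\cala^\nu_tf(x)|$. By Proposition \ref{prop-band}, the $L^p$ norm of $H$ on
the region $R\leq1+|t|\leq2R$ is $\lesssim R^{-2\epsilon}\|f\|_p$. Summing over $R=1,2,4,\dots$ gives
$\|H\|_{L^p(\RR^2)}\lesssim\|f\|_p$. The function $t\mapsto\cala_t^\nu f(x)$ has spectrum in
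$-I\cdot[1,3]\subset[-4,4]$, so it equals its convolution with $\phi$. Using
$1+|t|\leq(1+|v|)(1+|t-v|)$ and H\"older's inequality, we find that
$$
H(x,t)\leq\int(1+|v|)^\epsilon|\phi(v)|H(x,t-v)\,dv\lesssim\|H(x,\cdot)\|_p.
$$
Therefore
\begin{equation}\label{band-gain}
\Big\|\sup_{t>0}t^\epsilon|\cala^\nu_tf|\Big\|_p\lesssim\|f\|_p.
\end{equation}

Now let $f\in\cals$ be arbitrary, let $g=|f|$, and put
$G_k=\sup_{t>0}(q^kt)^\epsilon|\cala^\nu_tg_k|$ for $k\in\ZZ$. By \eqref{rescale} and
\eqref{band-gain}, $\|G_k\|_p\lesssim\|g_k\|_p$. For each $t>0$, \eqref{pointwise} with $T=t$ gives
$$
\cala^\nu_tg\lesssim Mg+\sum_{k:\,q^kt\geq1}(q^kt)^{-\epsilon}G_k\lesssim Mg+\sup_{k\in\ZZ}G_k.
$$
It follows that
$$
\|\calm^\nu_\infty f\|_p^p\lesssim\|g\|_p^p+\sum_{k\in\ZZ}\|g_k\|_p^p\lesssim\|f\|_p^p.
$$
The last step uses the boundedness of $g\mapsto(\psi_k*g)_{k\in\ZZ}$ from $L^p$ to $\ell^p(L^p)$.
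This holds for $p=2$ by Plancherel's theorem, for $p=\infty$ because $\|\psi_k\|_1=\|\psi\|_1$, and in
between by interpolation. \qed

\begin{thebibliography}{99}

\bibitem{B-circle} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators},
J. Analyse Math. 47 (1986), 69--85.

\bibitem{B-entropy} J. Bourgain, \emph{Almost sure convergence and bounded entropy},
Israel J. Math. 63 (1988), 79--97.

\bibitem{B-lambda} J. Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem},
Acta Math. 162 (1989), 227--245.

\bibitem{BIK} F. Brokering Pinilla, A. Iosevich, B. Krause, \emph{Pointwise convergence of ergodic
averages along integer Cantor sets}, preprint, 2026, arXiv:2607.16064.

\bibitem{CDGJLM} A. Chang, J. de Dios Pont, R. Greenfeld, A. Jamneshan, Z. K. Li, J. Madrid,
\emph{Decoupling for fractal subsets of the parabola}, arXiv:2012.11458.

\bibitem{Cordoba} A. C\'ordoba, \emph{Some remarks on the Littlewood--Paley theory},
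Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 75--80.

\bibitem{Laba} I. {\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures},
Ann. Fenn. Math. 46 (2021), 163--186; arXiv:1808.05657.

\bibitem{LP} I. {\L}aba, M. Pramanik, \emph{Maximal operators and differentiation theorems for sparse
sets}, Duke Math. J. 158 (2011), 347--411.

\bibitem{LW} I. {\L}aba, H. Wang, \emph{Decoupling and near-optimal restriction estimates for Cantor
sets}, Int. Math. Res. Not. (2018), 2944--2966; arXiv:1607.08302.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge Univ. Press, 1995.

\bibitem{MSS} G. Mockenhaupt, A. Seeger, C. D. Sogge, \emph{Wave front sets, local smoothing and
Bourgain's circular maximal theorem}, Ann. of Math. 136 (1992), 207--218.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms},
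Duke Math. J. 53 (1986), 395--404.

\bibitem{Salem} R. Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff
dimension}, Ark. Mat. 1 (1951), 353--365.

\bibitem{SS} P. Shmerkin, V. Suomala, \emph{New bounds on Cantor maximal operators},
Rev. Un. Mat. Argentina 64 (2022), 69--86.

\bibitem{Stein-book} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton Univ. Press, 1970.

\bibitem{Stein-max} E. M. Stein, \emph{Maximal functions. I. Spherical means},
Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\end{thebibliography}

\end{document}
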